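\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}\newcommand{\fs}{\mathfrak s}
\newcommand{\cP}{\mathcal P}\newcommand{\ii}{\mathrm i}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\SO}{\mathrm{SO}}\newcommand{\U}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Spherical Direct Limits of Irreducible Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
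\subjclass[2020]{43A85, 53C35, 22E66}
\keywords{Direct limits; Compact symmetric spaces; Spherical representations; Spherical functions}

\begin{abstract}
Let $G_\infty/K_\infty=\varinjlim G_n/K_n$ be a direct limit of irreducible compact symmetric spaces. For the standard inclusions, Dawson, \'Olafsson and Wolf proved that a nontrivial limit of spherical representations, taken along a common highest weight vector, has a $K_\infty$--fixed vector exactly when the rank is finite. We allow arbitrary embeddings of the spaces, arbitrary irreducible representations, and arbitrary embeddings of the representations, and we list all the spherical limits. In finite rank no new ones appear. In infinite rank there are exactly three families: the spin weight for root systems of type $B$, powers of the determinant on sufficiently unbalanced grassmannians, and at most three small weights for nonstandard embeddings. The last two families are governed by explicit convergence conditions.
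\end{abstract}
\maketitle

\section{Introduction}

\noindent
Harmonic analysis on a compact symmetric space $M=G/K$ rests on the irreducible representations $(\pi_\mu,V_\mu)$ that contain a $K$--fixed unit vector $e_\mu$, and on their spherical functions
\[\varphi_\mu(g)=\langle\pi_\mu(g)e_\mu,e_\mu\rangle .\]
For a direct limit $G_\infty/K_\infty=\varinjlim G_n/K_n$ there are two ways to pass to infinite dimensions. One can take limits of the functions $\varphi_{\mu_n}$. This is the approach of Olshanskii \cite{Ol}, and it led to the classification of spherical functions in \cite{OO1,OO2} for infinite rank and in \cite{RKV} for finite rank. Or one can embed irreducible representations in one another and complete their union $V_\infty$, as in \cite{W}. The second construction always gives an irreducible representation, but it can lose the fixed vector.
\medskip

Dawson, \'Olafsson and Wolf \cite{DOW} decided when that happens in one setting. Their spaces are classical series with the standard inclusions, their highest weights have a fixed expression in the fundamental weights, and their embeddings identify highest weight vectors. They proved that a nontrivial $V_\infty$ is then spherical if and only if the rank is bounded. This theorem has been applied to Radon transforms \cite{HO} and to conical representations \cite{DO}, again for limits along highest weight vectors.
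\medskip

Here we ask the question for every direct system of irreducible compact symmetric spaces and every direct system of irreducible representations. The answer is Theorem \ref{main}. In bounded rank the representations of \cite{DOW} are the only spherical limits. In unbounded rank the dichotomy of \cite{DOW} fails, in exactly three ways. With the standard inclusions, the highest weights must be $(j,\dots,j)$. Either $j=\frac12$ and the root systems are of type $B$, or $j\geq1$ and the spaces are grassmannians of $p_n$--planes in $\F^{p_n+q_n}$ with
\[\sum_n p_n\Bigl(\frac1{q_n}-\frac1{q_{n+1}}\Bigr)<\infty .\]
With any other embeddings, diagonal or not, at most three highest weights are possible, and the criterion is the convergence of a series computed from the inclusions of the maximal flats.
\medskip

The proof studies the Fourier coefficients of $\varphi_\mu$ on a flat as a probability distribution. That viewpoint, and the use of fourth moments to turn tightness into bounds on highest weights, come from Okounkov and Olshanskii \cite{OO1,OO2}. The multiplicativity used in Section \ref{sec6} is due to Olshanskii \cite{Ol}. The two kinds of limit functions in Section \ref{sec7}, monomials and exponentials in a trace, were found for unitary groups of AF algebras by Enomoto and Izumi \cite{EI}. We do not use any of these classifications. Examples, and the relation to \cite{DOW}, are in Section \ref{sec8}.

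\section{Direct Systems of Symmetric Spaces}\label{sec2}

\noindent
Throughout, $M=G/K$ is an irreducible riemannian symmetric space of compact type, $G$ is simply connected and acts with finite kernel, and $K=G^\theta$. Write $\fg=\fk\oplus\fs$ and fix a maximal abelian $\fa\subset\fs$. Let $R$ be the system of doubled restricted roots, viewed as real linear forms, and let $W$ be its Weyl group. For $\alpha\in R$ let $k_\alpha$ be half the multiplicity of $\alpha/2$, and put $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. All but finitely many $M$ appear in the following table.
\[
\begin{array}{|l|c|c|c|c|}\hline
M&\text{type}&\kappa&a&b\\ \hline
\SU(r)/\SO(r)&A&\frac12&&\\
\SU(r)&A&1&&\\
\SU(2r)/\Sp(r)&A&2&&\\ \hline
p\text{--planes in }\F^{p+q},\ r=p\leq q&BC&\frac12\dim_\R\F&\kappa(q-p+1)-1&\kappa-1\\
\Spin(2r),\ \Spin(2r+1)&BC&1&-\frac12,\ \frac12&-\frac12\\
\Sp(r)&BC&1&\frac12&\frac12\\
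\Sp(r)/\U(r)&BC&\frac12&0&0\\
\SO(4r)/\U(2r),\ \SO(4r+2)/\U(2r+1)&BC&2&0,\ 2&0\\ \hline
\end{array}
\]
Real planes are oriented, and each $\F\in\{\R,\C,\mathbb H\}$ counts as a separate row.

Let $f_1,\dots,f_r$ be the standard basis of $\R^r$; dominant weights have decreasing coordinates. In type $A$, $\fa$ is the hyperplane $\sum x_i=0$, the roots are $f_i-f_l$ with $k=\kappa$, and an integer vector stands for its projection to $\fa$. In type $BC$, $\fa=\R^r$ and
\[k_{f_i\pm f_l}=\kappa,\quad k_{f_i}=a-b,\quad k_{2f_i}=b+\tfrac12,\quad 2\rho_i=2\kappa(r-i)+a+b+1 .\]
This includes type $B$ ($a>b=-\frac12$) and type $D$ ($a=b=-\frac12$). The weight lattice is $\Z^r$, together with $(\Z+\frac12)^r$ if $b=-\frac12$. Put $\gamma=a+1+\kappa(r-1)$, so that $\dim M=2r\gamma$. For grassmannians $\gamma=\kappa q$. We extend the inner product of $\fa$ to an invariant one on $\fg$.
\medskip

A \emph{direct system} is a sequence $M_n=G_n/K_n$ with $\dim M_n\to\infty$, together with homomorphisms $G_n\to G_{n+1}$ that have finite kernel and commute with the involutions. We choose $\fa_n\subset\fa_{n+1}$ and discard finitely many terms whenever convenient.

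The system is \emph{finitary} if eventually the $M_n$ lie in one row of the table and the maps are, up to automorphisms, the standard block inclusions. In that case we use bases adapted to the blocks. Then $\fa_n$ is cut out of $\fa_{n+1}$ by $x_i=0$ for $i>r_n$, and in type $BC$ each $G_n$ commutes with $\exp\R f_i$ for all but finitely many $i$.

For any system, let $L(n,m)\leq r_m$ be the number of coordinates of $\fa_m$ that do not vanish on $\fa_n$.

\begin{lemma}\label{index}
If the system is not finitary then $\lim_mL(n,m)=\infty$ for each $n$. In particular, a system of bounded rank is finitary.
\end{lemma}

\begin{proof}
This is the usual argument with the Dynkin index \cite{Dy}. Give each simple ideal its normalized invariant form. If $\fg_n$ has two simple ideals then $\theta$ interchanges them. So the form of $\fg_m$ restricts to a positive integer multiple $d(n,m)$ of the form of $\fg_n$, and these integers are multiplicative.

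Let $E_m$ be the natural complex module of $\fg_m$, or the sum of the two natural modules. An element of $\fa_m$ with $L$ nonzero coordinates has rank at most $4L$ on $E_m$. Fix $X\in\fa_n$ such that $\ii X$ is the semisimple element of an $\mathfrak{sl}_2$--triple. Its eigenvalues on $E_m$ are at most $4L(n,m)$ in absolute value. Taking the trace of $X^2$ gives $d(n,m)\leq C_nL(n,m)^3$.

If $L(n,m)\not\to\infty$, it follows that $d(l,l+1)=1$ for large $l$. An equivariant map from a simple algebra to one with two ideals has even index. So the number of ideals is eventually constant, and each ideal maps into a single ideal with index $1$. For classical algebras of large rank, the only nontrivial irreducible modules of index at most $2$ are the natural module and its dual. Hence an embedding of index $1$ is a block inclusion of algebras of the same kind, or moves forward in the list $\mathfrak{sp},\mathfrak{su},\mathfrak{so}$. The latter happens at most twice. Finally, the linear or conjugate linear map of $E_{l+1}$ that implements $\theta$ preserves the block $E_l$ and implements $\theta$ there. Thus $M_l$ and $M_{l+1}$ lie in the same row.
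\end{proof}

\section{Spherical Representations and Their Weights}\label{sec3}

\noindent
We recall some facts from \cite{He,HS}. The spherical representations $V_\mu$ are indexed by the set $\Lambda^+$ of dominant weights of $R$. Let $\cP$ be the set of continuous positive definite $K$--biinvariant functions $\psi$ with $\psi(1)=1$. It is closed under products and conjugation, and is preserved by restriction along a direct system. Each $\psi\in\cP$ has two expansions
\[\psi=\sum_{\nu\in\Lambda^+}\widehat\psi(\nu)\varphi_\nu,\qquad \psi(\exp x)=\E_\psi\,e^{\ii\langle w,x\rangle}\quad(x\in\fa).\]
Here $\widehat\psi$ is a probability measure on $\Lambda^+$, and $w$ is a random weight with a $W$--invariant law $\PP_\psi$. For $\psi=\varphi_\mu$ we write $\PP_\mu$. This law is carried by the points of $\mu+\Z R$ in the convex hull of $W\mu$. The number $c_\mu=\PP_\mu(w=\mu)$ is the value of the $c$--function at $\mu+\rho$:
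\begin{equation}\label{cfun}
c_\mu=\prod_{\alpha>0}\frac{c_\alpha(\mu+\rho)}{c_\alpha(\rho)},\qquad
c_\alpha(\lambda)=\frac{\Gamma(\langle\lambda,\alpha^\vee\rangle+\frac12k_{\alpha/2})}{\Gamma(\langle\lambda,\alpha^\vee\rangle+\frac12k_{\alpha/2}+k_\alpha)} .
\end{equation}
With $(z)_k=\Gamma(z+k)/\Gamma(z)$, the product telescopes to
\begin{equation}\label{crow}
\begin{aligned}
c_{lf_1-l'f_r}&=\frac{(\kappa)_l(\kappa)_{l'}(\kappa r-\kappa)_{l+l'}}{(\kappa r-\kappa)_l(\kappa r-\kappa)_{l'}(\kappa r)_{l+l'}}&&\text{in type }A,\\
c_{lf_1}&=\frac{(\kappa)_l(2\rho_1+l)_l}{4^l(\kappa r)_l(\gamma)_l}&&\text{in type }BC.
\end{aligned}
\end{equation}

The radial laplacian is $\Delta=\sum\partial_i^2+\sum_{\alpha>0}k_\alpha\cot(\langle\alpha,x\rangle/2)\,\partial_\alpha$, and $\Delta\varphi_\mu=-\Omega(\mu)\varphi_\mu$ with $\Omega(\mu)=\langle\mu,\mu+2\rho\rangle$. Put $\sigma(\mu)=\Omega(\mu)/\dim M$ and $\Omega_1=\Omega(f_1)$. The \emph{size} $|\mu|$ is $\sum|\mu_i|$ in type $BC$ and $\min_v\sum|\mu_i-v|$ in type $A$. The formula for $\rho$ gives $\Omega_1\geq\kappa(r-1)$ and
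\begin{equation}\label{size}
\Omega(\mu)\geq\tfrac14|\mu|\,\Omega_1,\qquad \Omega(\mu)/\Omega_1=|\mu|+O(1/r)\ \text{ for bounded }|\mu|.
\end{equation}
Put $\tau=\varphi_{f_1}$. Then
\begin{equation}\label{tau}
\tau=1+\varpi(\chi-1),
\end{equation}
where $\chi=\frac1r\sum e^{\ii x_i}$ and $\varpi=1$ in type $A$, while $\chi=\frac1r\sum\cos x_i$ and $\varpi=\Omega_1/2\gamma\in[\frac12,1]$ in type $BC$.

The \emph{basic weights} are $f_1$ in type $BC$, and $f_1$, $-f_r$, $f_1-f_r$ in type $A$. For a basic $\mu$, the law $\PP_\mu$ is uniform on $W\mu$ apart from an atom at $0$. That atom is $1-\varpi$ if $|\mu|=1$, and it is $\kappa/(\kappa r+1)$ if $\mu=f_1-f_r$, by \eqref{crow}.
\medskip

Below, $c$ and $C$ denote positive absolute constants. We often use the Paley--Zygmund inequality $\PP(Z\geq\frac12\E Z)\geq(\E Z)^2/4\E Z^2$ for $Z\geq0$.

\begin{lemma}\label{moments}
{\rm1.} $\E_\mu\langle w,x\rangle^2=\sigma(\mu)\|x\|^2$ and $\E_\mu\|w\|^4\leq3(\E_\mu\|w\|^2)^2$.

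{\rm2.} Let $\psi=\varphi_{\nu_1}\cdots\varphi_{\nu_k}$. With respect to $\widehat\psi$, the function $\Omega$ has mean $\sum\Omega(\nu_i)$ and variance $4\sum_{i<l}\Omega(\nu_i)\Omega(\nu_l)/\dim M$.
\end{lemma}

\begin{proof}
Let $\{X_s\}$ be an orthonormal basis of $\fs$, and write $e=e_\mu$, $d=\dim M$, $\sigma=\sigma(\mu)$. Since $[\fs,\fs]$ annihilates $e$, we have $X_sX_te=X_tX_se$. Since $K$ acts irreducibly on $\fs$, it follows that
\begin{equation}\label{iso}
\langle X_se,e\rangle=0,\qquad\langle X_se,X_te\rangle=\sigma\delta_{st}.
\end{equation}
This gives the second moment. The average of $\langle X^4e,e\rangle$ over the unit sphere of $\fs$ is
\[\frac{\Omega(\mu)^2+2\sum_{s,t}\|X_sX_te\|^2}{d(d+2)}\leq3\sigma^2,\]
because $-\sum X_s^2\leq\Omega(\mu)$ on $V_\mu$. So some unit vector $x\in\fa$ has $\E_\mu\langle w,x\rangle^4\leq3\sigma^2$. The average of $\langle w,x\rangle^2$ over the orbit $Ww$ is $\|w\|^2/\dim\fa$, and Jensen's inequality completes the proof of (1).

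For (2), the Casimir operator sends $\xi=e_{\nu_1}\otimes\cdots\otimes e_{\nu_k}$ to
\[\sum_i\Omega(\nu_i)\xi-2\sum_{i<l}\sum_sX_s^{(i)}X_s^{(l)}\xi .\]
By \eqref{iso} the vectors $X_s^{(i)}X_s^{(l)}\xi$ are orthogonal to $\xi$ and to each other, and have square norm $\sigma(\nu_i)\sigma(\nu_l)$.
\end{proof}

From now until the end of this section $r\geq4$. The next lemma says that a large coordinate of $w$ is likely to be accompanied by a second one.

\begin{lemma}\label{two}
Let $\psi\in\cP$.

{\rm1.} $\E_\psi w_1^4\leq C(\E_\psi w_1^2w_2^2+\E_\psi w_1^2)$.

{\rm2.} Let $F$ be an event depending only on $w_3,\dots,w_r$. On $F$, let $v$ be one of those coordinates, chosen as a function of them. Then
\[\PP_\psi(F,\ |w_1-v|\geq2)\leq C\,\PP_\psi(F,\ w_1\neq v,\ w_2\neq v).\]
\end{lemma}

\begin{proof}
We may take $\psi=\varphi_\mu$. The root $\alpha=f_1-f_2$ determines a subpair $(\mathfrak{so}(2\kappa+2),\mathfrak{so}(2\kappa+1))$ that commutes with $\ker\alpha\subset\fa$. Decompose $e_\mu$ under $\ker\alpha$ and this subpair. The components are zonal spherical harmonics on $S^{2\kappa+1}$. So, conditionally on $w_1+w_2,w_3,\dots,w_r$, the law of $d=w_1-w_2$ is a mixture over $\ell\geq0$ of the laws given by the Fourier coefficients of the Gegenbauer polynomials:
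\[\PP(d=\ell-2i)=\binom\ell i\frac{(\kappa)_i(\kappa)_{\ell-i}}{(2\kappa)_\ell},\qquad0\leq i\leq\ell .\]
We condition on $\ell$ as well. For $\ell\geq2$ the variable $d^2$ is not constant, and as $\ell\to\infty$ the law of $d/\ell$ tends to a law with a density. Hence
\[\Var d^2\geq c\ell^4\quad\text{and}\quad\PP(d^2\neq z)\geq c\qquad\text{for all }\ell\geq2,\ z\in\R .\]

For (1) put $s=w_1+w_2$, so that $4w_1w_2=s^2-d^2$. If $\ell\geq2$ or $|s|\geq2$, then $\E(s^2-d^2)^2\geq c(|s|+\ell)^4$, and $2|w_1|\leq|s|+\ell$. Otherwise $|w_1|\leq\frac32$.

For (2) put $s=w_1+w_2-2v$. If $\ell\geq2$, then $4(w_1-v)(w_2-v)=s^2-d^2$ is nonzero with probability at least $c$. If $\ell\leq1$, then $|w_1-v|\geq2$ forces $w_2\neq v$.
\end{proof}

Lemma \ref{moments} gives $\E_\mu w_1^2w_2^2\leq6\sigma^2$, where $\sigma=\sigma(\mu)$. So Lemma \ref{two} and the Paley--Zygmund inequality yield
\begin{equation}\label{fourth}
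\E_\mu w_1^4\leq C(\sigma^2+\sigma),\qquad\PP_\mu\bigl((w_1-w_2)^2\geq\sigma\bigr)\geq c\ \text{ if }\sigma\geq1 .
\end{equation}

\begin{lemma}\label{radial}
In type $BC$ put $\phi(t)=\E_\mu\cos tw_1$ and $h=\gamma+\kappa(r-1)$. For $t\notin\pi\Z$,
\begin{multline}\label{rad}
2(r-1)(\gamma-\kappa)\Cov_\mu(w_2^2,\cos tw_1)\\
=h\bigl(\phi'\cot\tfrac t2+2\sigma\phi\bigr)+\phi''-\tfrac12\phi'\cot\tfrac t2-(b+\tfrac12)\phi'\tan\tfrac t2 .
\end{multline}
Moreover $\Var_\mu\|w\|^2\leq Cr(\sigma^2+\sigma)$.
\end{lemma}

\begin{proof}
Evaluate $\Delta\varphi_\mu=-2r\gamma\sigma\varphi_\mu$ at $(t,0,\dots,0)$. The terms involving $x_1$ give
\[\phi''+\bigl((h-\tfrac12)\cot\tfrac t2-(b+\tfrac12)\tan\tfrac t2\bigr)\phi' .\]
The remaining terms form the radial laplacian of rank $r-1$ at its origin, and give $-2(r-1)(\gamma-\kappa)\E_\mu(w_2^2\cos tw_1)$. Since $r\gamma-(r-1)(\gamma-\kappa)=h$, this is \eqref{rad}.

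With $m_4=\E_\mu w_1^4$, the coefficients of $t^2$ in \eqref{rad} give
\[-(r-1)(\gamma-\kappa)\Cov_\mu(w_1^2,w_2^2)=h\bigl(\tfrac{m_4}3+\tfrac\sigma6-\sigma^2\bigr)+\tfrac{m_4}3-\tfrac\sigma{12}+(b+\tfrac12)\tfrac\sigma2\geq-h\sigma^2 .\]
So $\Cov_\mu(w_1^2,w_2^2)\leq C\sigma^2/r$. Now use \eqref{fourth}.
\end{proof}

\section{Inductive Limits of Irreducible Representations}\label{sec4}

\noindent
Let $V_n$ be irreducible unitary representations of $G_n$, with arbitrary $G_n$--equivariant isometries $V_n\to V_{n+1}$. Let $V_\infty$ be the completion of their union, and $P_n$ the projection onto $V_n$. The representation $V_\infty$ is irreducible, since an intertwining operator compresses to a scalar on each $V_n$.

Call a sequence $\mu_n\in\Lambda_n^+$ \emph{realizable} if there is such a system with $V_n\cong V_{\mu_n}$ for large $n$ and $V_\infty^{K_\infty}\neq\{0\}$. Write $e_n=e_{\mu_n}$, and let $\omega_n$ be the coefficient of $\varphi_{\mu_n}$ in $\varphi_{\mu_{n+1}}|_{G_n}$.

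\begin{proposition}\label{crit}
{\rm1.} $V_\infty^{K_\infty}\neq\{0\}$ if and only if the $V_n$ are eventually spherical and $\sum(1-|\langle e_n,e_{n+1}\rangle|)<\infty$. In that case $V_\infty^{K_\infty}$ is spanned by $e=\lim e_n$, for suitable phases of the $e_n$. Its spherical function $\varphi$ satisfies
\begin{equation}\label{pure}
\varphi|_{G_n}=(1-\varepsilon_n)\varphi_{\mu_n}+\varepsilon_n\psi_n,\qquad\psi_n\in\cP_n,\quad\varepsilon_n\to0 .
\end{equation}

{\rm2.} A sequence is realizable if and only if $\sum(1-\omega_n)<\infty$. It determines the spherical limit up to equivalence.
\end{proposition}

\begin{proof}
If $e$ is a fixed unit vector then $P_ne\in V_n^{K_n}$ and $P_ne\to e$. So $P_ne=t_ne_n$ with $t_n\uparrow1$ for large $n$. This gives uniqueness of $e$ up to a scalar, formula \eqref{pure}, and $\langle e_n,e_{n+1}\rangle=t_n/t_{n+1}$. Conversely, $P_ne_{n+1}$ is always a multiple of $e_n$, so $\langle e_n,e_m\rangle=\prod_{l=n}^{m-1}\langle e_l,e_{l+1}\rangle$. If the series converges then, after a change of phases, $\{e_n\}$ is a Cauchy sequence, and its limit is fixed.

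For any embedding $|\langle e_n,e_{n+1}\rangle|^2\leq\omega_n$. If $\omega_n>0$, the $\mu_n$--isotypic component of $e_{n+1}$ generates an irreducible $G_n$--module, because $\dim V_{\mu_n}^{K_n}=1$. Embedding $V_{\mu_n}$ onto that module gives equality. Finally, $V_\infty$ is determined by $\varphi=\lim\varphi_{\mu_n}$.
\end{proof}

It remains to find the realizable sequences. Let $\delta_n$ be the total variation distance between $\PP_{\mu_n}$ and the image of $\PP_{\mu_{n+1}}$ under restriction of weights to $\fa_n$. For basic weights these laws were written down in Section \ref{sec3}, so $\delta_n$ can be read off from the inclusion $\fa_n\subset\fa_{n+1}$.

\begin{theorem}\label{main}
Let $\{M_n\}$ be any direct system, and let $\mu_n\in\Lambda_n^+$ be nonzero for large $n$. Then $\{\mu_n\}$ is realizable if and only if one of the following holds after finitely many terms are discarded.
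\begin{enumerate}
\item[{\rm1.}] The rank is bounded and $\mu_n$ is constant.
\item[{\rm2.}] The system is finitary of unbounded rank, $\mu_n=(\frac12,\dots,\frac12)$, and every $M_n$ is of type $B$. That is, $M_n=\Spin(2r_n+1)$, or $M_n$ is a real grassmannian with $p_n<q_n$.
\item[{\rm3.}] The system is finitary of unbounded rank, $M_n$ is the grassmannian of $p_n$--planes in $\F^{p_n+q_n}$ with
\[\sum_np_n\Bigl(\frac1{q_n}-\frac1{q_{n+1}}\Bigr)<\infty,\]
and $\mu_n=(j,\dots,j)$ for a fixed $j\geq1$. Here $j\in\Z$, or $j\in\frac12\Z$ if $\F=\R$.
\item[{\rm4.}] The system is not finitary, every $\mu_n$ is basic, and $\sum\delta_n<\infty$.
\end{enumerate}
\end{theorem}

The proof fills the next three sections. In the necessity arguments $e$ and $\varphi$ are as in Proposition \ref{crit}. We use two consequences of realizability. The first is \eqref{pure}, which says that $\varphi$ is almost irreducible on $G_n$. The second is that, for fixed $n$, the law of $w|_{\fa_n}$ under $\PP_{\mu_m}$ converges in total variation as $m\to\infty$, since $e_m\to e$. In particular these laws are tight. Tightness will force $\varphi$ to be a product over the coordinates, an exponential, or a monomial in a trace. We then determine which such functions can satisfy \eqref{pure}.

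\section{The Finite Rank Cases}\label{sec5}

\noindent
Suppose that the rank is bounded. By Lemma \ref{index} we may assume that the $M_n$ are grassmannians with $p$ fixed, $p<q_n\to\infty$, and $\fa_n=\fa$.

Let $\{\mu_n\}$ be realizable. Tightness, Lemma \ref{moments} and the Paley--Zygmund inequality show that $\sigma(\mu_n)$ is bounded. By \eqref{size} and $\Omega_1\geq\gamma$ we have $|\mu_n|\leq8p\,\sigma(\mu_n)$, so $\mu_n$ takes finitely many values. Since $\omega_n>0$ for large $n$, the weight $\mu_n$ lies in the convex hull of $W\mu_{n+1}$. Thus $\|\mu_n\|\leq\|\mu_{n+1}\|$, with equality only if $\mu_n=\mu_{n+1}$. So $\mu_n$ is eventually constant.

The converse is the finite rank part of \cite{DOW}. If $\mu_n=\mu$, comparison of the coefficients of $e^{\ii\langle\mu,x\rangle}$ gives $\omega_n=c_{\mu_{n+1}}/c_{\mu_n}$. In \eqref{cfun}, as $a\to\infty$, the factors for $f_i-f_l$ are constant, those for $f_i+f_l$ and $2f_i$ tend to $1$, and the factor for $f_i$ tends to $4^{-\mu_i}$. Hence $\prod\omega_n>0$.

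\section{The Finitary Infinite Rank Cases}\label{sec6}

\noindent
In this section the system is finitary and $r=r_n\to\infty$. Assume first that $\{\mu_n\}$ is realizable.

\begin{lemma}
The system is not of type $A$.
\end{lemma}

\begin{proof}
Suppose it is, and put $x=2\pi(f_1-\frac1r\sum_{i\leq r}f_i)\in\fa_n$. All roots take values in $2\pi\Z$ at $x$, so $e^{\ii\langle w,x\rangle}$ is constant under $\PP_{\mu_n}$. By \eqref{pure} it takes that value with $\PP_\varphi$--probability at least $1-\varepsilon_n$. At a level of larger rank, interchanging $w_r$ and $w_{r+1}$ preserves $\PP_\varphi$ and changes $\langle w,x\rangle$ by $2\pi(w_r-w_{r+1})/r$. Therefore
\[\PP_\varphi(w_1-w_2\in r_n\Z)\geq1-2\varepsilon_n .\]
Letting $n\to\infty$ we get $w_1=w_2$ almost surely. Then $w=0$ and $\varphi=1$, a contradiction.
\end{proof}

\begin{lemma}\label{cos}
There is a positive $j\in\frac12\Z$ with $\varphi(\exp x)=\prod_i\cos^{2j}(x_i/2)$.
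\end{lemma}

\begin{proof}
Under $\PP_\varphi$ the sequence $w_1,w_2,\dots$ is symmetric and exchangeable. View $w_i$ as the self-adjoint generator of $\exp\R f_i$ on $V_\infty$. For a bounded function $F$, de Finetti's theorem shows that $\frac1r\sum_{i\leq r}F(w_i)e$ converges in norm. Each $K_n$ commutes with all but finitely many $w_i$, so the limit is $K_\infty$--fixed, hence a multiple of $e$. Thus the limiting empirical distribution is deterministic, and the $w_i$ are independent.

By tightness and \eqref{fourth}, $\sigma(\mu_n)$ and $\E_{\mu_n}w_1^4$ are bounded. So $\E_\varphi w_1^4<\infty$. Put $\sigma=\E_\varphi w_1^2$ and $\phi(t)=\E_\varphi\cos tw_1$. Then $\sigma(\mu_n)\to\sigma$, and the functions $\E_{\mu_n}\cos tw_1$ converge to $\phi$ with two derivatives. Fix $t\notin\pi\Z$ and put
\[U_n=r^{-1/2}\sum_{i\leq r}(w_i^2-\sigma),\qquad Z_n=r^{-1/2}\sum_{i\leq r}(\cos tw_i-\phi(t)).\]
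Under $\PP_\varphi$ these satisfy the central limit theorem and have constant variances, so $U_n^2$ and $Z_n^2$ are uniformly integrable. By \eqref{pure}, the density of $\PP_{\mu_n}$ with respect to $\PP_\varphi$ is at most $(1-\varepsilon_n)^{-1}$ and tends to $1$ in $L^1$. Hence
\[\Cov_{\mu_n}(U_n,Z_n)\longrightarrow\Cov_\varphi(w_1^2,\cos tw_1).\]
The left side equals
\[\Cov_{\mu_n}(w_1^2,\cos tw_1)+(r-1)\Cov_{\mu_n}(w_2^2,\cos tw_1),\]
and the first term already has that limit. So the second term tends to $0$.

Now divide \eqref{rad} by $h$. Since $h\to\infty$ and $\gamma-\kappa\leq h$, we obtain
\[\phi'(t)\cos\tfrac t2+j\phi(t)\sin\tfrac t2=0,\qquad j=2\sigma>0 .\]
In terms of Fourier coefficients,
\[(j+z+1)\,\PP_\varphi(w_1=z+1)=(j-z)\,\PP_\varphi(w_1=z).\]
Positivity forces $w_1\leq j$, and then the largest value of $w_1$ is $j$. So $j\in\frac12\Z$, and $\phi$ is a trigonometric polynomial. It equals $\cos^{2j}(t/2)$ near $0$, hence everywhere.
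\end{proof}

Put $\beta=j(j+b)$. Nonintegral weights occur only for $b=-\frac12$. So either $j=\frac12$ and $\beta=0$, or $j\geq1$ and $\beta>0$.

\begin{lemma}\label{rect}
For large $n$, $\mu_n=(j,\dots,j)$ and $M_n$ is not of type $D$. If $j\geq1$, the $M_n$ are grassmannians with $p_n/q_n\to0$.
\end{lemma}

\begin{proof}
Every constituent $\nu$ of $\varphi|_{G_n}$ has $|\nu_i|\leq j$. Consider the random variable
\[D(\nu)=\Omega(j,\dots,j)-\Omega(\nu)=\sum_i(j-|\nu_i|)(j+|\nu_i|+2\rho_i)\]
with respect to $\widehat{\varphi|_{G_n}}$. It vanishes exactly when all $|\nu_i|=j$. Otherwise $D\geq a$, because $j-|\nu_i|\in\Z$.

We compute its moments. Put $y_i=\cos^2(x_i/2)$. Then $\varphi=\prod y_i^j$ near the origin, and
\[\Delta=\sum_iy_i(1-y_i)\partial_{y_i}^2+\sum_i\Bigl(b+1-(a+b+2)y_i+2\kappa\sum_{l\neq i}\frac{y_i(1-y_i)}{y_i-y_l}\Bigr)\partial_{y_i}.\]
Let $u_i=1/y_i$, $\vartheta_i=u_i\partial_{u_i}$ and $S=\sum u_i$. The operator $T=\varphi^{-1}\circ(\Delta+\Omega(j,\dots,j))\circ\varphi$ is
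\[T=\beta S+\sum_i(u_i-1)\vartheta_i(\vartheta_i-b-2j)+(a+1)\sum_i\vartheta_i+2\kappa\sum_{i\neq l}\frac{(u_i-1)u_l}{u_i-u_l}\vartheta_i,\]
and $\E D^k$ is the value of $T^k1$ at $u=(1,\dots,1)$. We have $T1=\beta S$, and $TS$ takes the value $\beta r^2+r\gamma$ there. So
\begin{equation}\label{Dmom}
\E D=\beta r,\qquad\Var D=\beta r\gamma .
\end{equation}
The operator $T-a\sum\vartheta_i$ preserves symmetric polynomials, raises degrees by at most $1$, and commutes with setting $u_r=0$. So $T^31=\sum_{s=0}^3a^sF_s$, where $F_s$ is a symmetric function of degree at most $3-s$ that is independent of $r$ and $a$. In particular $\E D^3=O(r^3)$ when $a=O(r)$.

If $\beta=0$ then $D=0$. Let $\beta>0$, and suppose that $D(\mu_n)>0$ for infinitely many $n$. Along these $n$ we have $(1-\varepsilon_n)a\leq\E D=\beta r$, so $D/r$ has bounded third moment. It is constant outside an event of probability $\varepsilon_n$, so its variance tends to $0$. This contradicts \eqref{Dmom}, since $\gamma\geq\kappa(r-1)$.

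Thus $D(\mu_n)=0$ for large $n$. In type $D$, the two weights $(j,\dots,j,\pm j)$ have equal coefficients in $\varphi$, because $\varphi$ is even in $x_r$. That is incompatible with \eqref{pure}. So $\mu_n=(j,\dots,j)$. Finally, if $\beta>0$ then
\[\varepsilon_n\geq\PP(D>0)\geq\frac{(\E D)^2}{\E D^2}=\frac{\beta r}{\beta r+\gamma}.\]
Hence $\gamma/r\to\infty$, and the table gives the last assertion.
\end{proof}

We now decide when the sequences of Lemma \ref{rect} are realizable. In type $B$, the dominant weight $(\frac12,\dots,\frac12)$ has only its own orbit as weights. So its spherical function is $\prod\cos(x_i/2)$, and $\omega_n=1$. This settles case (2).

Let $j\geq1$, and let the $M_n$ be grassmannians. Convergence of the series in (3) implies $p_n/q_n\to0$, since $p_n/q_n$ is at most the tail of the series. So in both directions we may assume $p_n\leq q_n/2$. For $\mu=(j,\dots,j)$, the roots $f_i-f_l$ contribute $1$ to \eqref{cfun}. By telescoping and the duplication formula, the roots $f_i$, $2f_i$ and $f_i+f_l$ with $l>i$ contribute $\zeta(\kappa(q+1-i))$, where
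\[\zeta(z)=4^{-j}\,\frac{\Gamma(z)\,\Gamma(z+b+2j)}{\Gamma(z+j)\,\Gamma(z+b+j)} .\]
Write $p=p_n$. Comparing the coefficients of the top weight on $\fa_n$ gives
\[\omega_nc_{\mu_n}=\PP_{\mu_{n+1}}(w_1=\dots=w_p=j).\]
The event on the right corresponds to the top eigenspace of $x=f_1+\dots+f_p$ in $V_{\mu_{n+1}}$. That eigenspace is irreducible under the centralizer $Z$ of $x$, and the projection of $e_{n+1}$ to it is fixed by $Z\cap K_{n+1}$. So the conditional probability of $w=\mu_{n+1}$ is the part of \eqref{cfun} that comes from roots orthogonal to $x$. The probability of the event is therefore the remaining part, and
\[\omega_n=\prod_{i=0}^{p_n-1}\frac{\zeta(\kappa(q_{n+1}-i))}{\zeta(\kappa(q_n-i))} .\]
Since $-(\log\zeta)'(z)\sim\beta z^{-2}$ as $z\to\infty$, the number $-\log\omega_n$ lies between two positive constant multiples of $p_n(q_n^{-1}-q_{n+1}^{-1})$ for large $n$. Proposition \ref{crit} now settles case (3).

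\section{The Non-Finitary Cases}\label{sec7}

\noindent
We begin with three lemmas on spaces of large rank. For a weight $w$ in type $BC$, put $v=0$, let $N_+$ be the number of nonzero coordinates, and put $N_-=0$. In type $A$, let $v$ be the least among the most frequent coordinates of $w$, and let $N_+$ and $N_-$ count the coordinates above and below $v$. In both cases put
\[N=N_++N_-,\qquad\Phi_w=\chi^{N_+}\overline\chi^{\,N_-}.\]
By \eqref{tau}, $\Phi_w$ is a $K$--biinvariant function on $G$, and $|\Phi_w|\leq1$. In type $A$ it belongs to $\cP$.

\begin{lemma}\label{sample}
Let $\psi\in\cP$, let $A\geq1$, and let $I$ be a set of $L\geq10A$ indices. Put $T=Ar/L$. Then
\[\PP_\psi(N\leq T,\ |w_i-v|\geq2\text{ for some }i\in I)\leq CA^2/L .\]
If $x\in\fa$ is supported in $I$, then
\[|\psi(\exp x)-\E_\psi\Phi_w(\exp x)|\leq2\,\PP_\psi(N>T)+CA^2/L .\]
\end{lemma}

\begin{proof}
Let $F$ be the event that all but at most $T$ of $w_3,\dots,w_r$ share a common value, which is required to be $0$ in type $BC$. On $F$ that value is $v$, and $N\leq T+2\leq3T$. Also $F$ contains the event $N\leq T$. By Lemma \ref{two} and permutation invariance,
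\[\PP_\psi(N\leq T,\ |w_1-v|\geq2)\leq C\,\PP_\psi(N\leq3T,\ w_1\neq v,\ w_2\neq v)\leq9CT^2/r^2 .\]
Summing over $I$ proves the first assertion.

On the event $N\leq T$ we may therefore replace $\langle w,x\rangle$ by $\sum\operatorname{sgn}(w_i-v)x_i$, at a cost of $CA^2/L$. Condition on the orbit $Ww$. The $N$ nonzero signs occupy uniformly random distinct positions. In type $BC$ the signs are independent and uniform; this holds also in type $D$, since some coordinate vanishes. If the positions were drawn independently, the conditional expectation would be $\Phi_w(\exp x)$.

Couple the two schemes by redrawing a position, among the free ones, whenever it is already occupied. The sums differ only if, at some redrawing, the old or the new position lies in $I$. At each of the $N$ steps this has probability at most
\[\frac{NL}{r^2}+\frac Nr\cdot\frac L{r-N}\leq\frac{3NL}{r^2}.\]
The total is at most $3A^2/L$.
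\end{proof}

\begin{lemma}\label{bounded}
Let $M_m$ lie in one row of the table, with $r_m\to\infty$, and let $\nu_m\in\Lambda_m^+$. Suppose that the laws of $N$ under $\PP_{\nu_m}$ are tight. Then $|\nu_m|$ is bounded. If $|\nu_m|=k$ for all $m$, then the law of $N$ is asymptotically binomial with parameters $k$ and $\varpi$, and the uniform distance from $\varphi_{\nu_m}$ to the convex hull of $\{\tau^l\overline\tau^{\,k-l}\}_{0\leq l\leq k}$ tends to $0$.
\end{lemma}

\begin{proof}
Lemma \ref{sample} with $L=r$ shows that $\varphi_{\nu_m}-\E\Phi_w\to0$ uniformly on $G_m$. It is enough to treat subsequences along which $\varpi$ and the law of $N$ converge.

Let $H_t$ be the heat kernel measure at time $t/\Omega_1$, so that $\int\varphi_\nu\,dH_t=e^{-t\Omega(\nu)/\Omega_1}$. By Lemma \ref{moments}(2), $\int\tau^l\overline\tau^{\,l'}dH_t\to e^{-t(l+l')}$ for fixed $l,l'$. Hence, with the limiting $\varpi$ and $N$ on the right,
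\[e^{-t\Omega(\nu_m)/\Omega_1}\longrightarrow\E\Bigl(1+\frac{e^{-t}-1}\varpi\Bigr)^N\qquad(t>0).\]
The right side tends to $1$ as $t\to0$. So $\Omega(\nu_m)/\Omega_1$ is bounded, and by \eqref{size} so is $|\nu_m|$.

If $|\nu_m|=k$, the left side tends to $e^{-tk}$. Then $\E z^N=(1-\varpi+\varpi z)^k$ for $0<z<1$, so $N$ is binomial. In type $A$ this says $N=k$. In type $BC$ it gives $\E\chi^N-\tau^k\to0$ uniformly, by \eqref{tau}.
\end{proof}

\begin{lemma}\label{poisson}
Let $\mu\neq0$, and suppose that $8\sigma(\mu)\leq\Omega(\nu)$ for all $\nu\neq0$. If $\psi=e^{s(\eta-1)}$ with $s\geq0$ and $\eta\in\cP$, then $\widehat\psi(\mu)\leq\frac67$.
\end{lemma}

\begin{proof}
By changing $s$ we may assume $\widehat\eta(0)=0$. For $\nu\neq0$, Lemma \ref{moments}(2) and Chebyshev's inequality bound the coefficient of $\varphi_\mu$ in $\varphi_\mu\varphi_\nu$ by $4\sigma(\mu)/\Omega(\nu)\leq\frac12$. So the numbers $a_l=\widehat{\eta^l}(\mu)$ satisfy $a_0=0$ and $a_{l+1}\leq1-\frac12a_l$. In particular $(1-a_l)+(1-a_{l+1})\geq\frac12$.

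Put $z_l=e^{-s}s^l/l!$, so that $1-\widehat\psi(\mu)=\sum z_l(1-a_l)$. If $s\leq1$, this is at least $z_0\geq e^{-1}$. If $s\geq1$, it is at least
\[\tfrac14\sum_l\min(z_l,z_{l+1})=\tfrac14(1-\max_lz_l)\geq\tfrac14(1-e^{-1})>\tfrac17 .\qedhere\]
\end{proof}

\begin{proposition}\label{basic}
If the system is not finitary and the nonzero sequence $\{\mu_n\}$ is realizable, then $\mu_n$ is basic for large $n$.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subsequence changes neither $V_\infty$ nor the conclusion of Lemma \ref{index}. So we may assume that no $\mu_n$ is basic and that the $M_n$ lie in one row. In Steps 1 and 2, $w$ has the law $\PP_{\mu_m}$ and $r=r_m$.
\smallskip

\emph{Step 1. For fixed $n$ the variables $NL(n,m)/r$ are tight.}
Let $\lambda_i$ be the restriction to $\fa_n$ of the $i$-th coordinate of $\fa_m$. Put $I=\{i:\lambda_i\neq0\}$ and $L=|I|=L(n,m)$. The vectors $w|_{\fa_n}=\sum w_i\lambda_i$ are tight.

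In type $BC$, let $J$ count the $i\in I$ with $w_i\neq0$. In type $A$, the multiset $\{\lambda_i\}$ is invariant under the Weyl group of $M_n$, because $\tau|_{G_n}\in\cP_n$. So no nonzero value occurs more than $L/2$ times, and we can choose $\lfloor L/2\rfloor$ disjoint pairs $\{i,i'\}\subset I$ with $\lambda_i\neq\lambda_{i'}$. Let $J$ count those pairs with $w_i\neq w_{i'}$.

Condition on $w$ up to sign changes in type $BC$, and up to transpositions of the chosen pairs in type $A$. Then $w|_{\fa_n}$ is a constant plus a sum of $J$ nonzero vectors with independent uniform signs. In type $D$ there may be a parity constraint, which at most doubles probabilities. By the Littlewood--Offord inequality of Erd\H os \cite{Er}, such a sum takes any given value with probability at most $2J^{-1/2}$. Therefore $J$ is tight.

Next condition on the orbit $Ww$. A given coordinate is nonzero (type $BC$), or a given pair is unequal (type $A$), with some probability $z\geq N/r$. For two coordinates, or two disjoint pairs, the joint probability is at most $2z^2$ when $r$ is large. So
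\[\E J\geq\frac{NL}{3r},\qquad\E J^2\leq\E J+2(\E J)^2 .\]
The Paley--Zygmund inequality gives $\PP(NL/r>A)\leq12\,\PP(J\geq A/6)$ for $A\geq3$. This proves Step 1.

Since $L\to\infty$, we get $N/r\to0$ in probability, so $\PP(w_1\neq w_2)\to0$. By \eqref{fourth}, $\sigma(\mu_m)<1$ for large $m$. In view of \eqref{size}, Lemma \ref{poisson} therefore applies to $\mu_n$ for all large $n$. Moreover Lemma \ref{sample} gives, for fixed $n$,
\begin{equation}\label{approx}
\E_{\mu_m}\Phi_w\longrightarrow\varphi\quad\text{uniformly on }G_n .
\end{equation}

\emph{Step 2. The variables $N$ are tight.}
Otherwise, along a subsequence, there are $\delta>0$ and $T_m\to\infty$ with $\PP(N>T_m)\geq\delta$.

In type $BC$ we can even arrange $\PP(N>T_m)\to1$. Indeed $N\leq4\|w\|^2$, so $\E\|w\|^2=r\sigma(\mu_m)\to\infty$. Lemma \ref{radial} gives $\Var\|w\|^2\leq C\,\E\|w\|^2$, so $\|w\|^2\to\infty$ in probability. By Lemma \ref{sample} with $L=r$, we have $\PP(N\leq A,\ \|w\|^2>A)\to0$ for each $A$. Thus $N\to\infty$ in probability.

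Fix a large $n$, and put
\[\Psi_w=\exp\bigl(N_+(\chi-1)+N_-(\overline\chi-1)\bigr).\]
On $G_n$ we have $|\chi-1|\leq2L/r$. So if $T_m<N\leq Ar/L$, then
\[|\Phi_w-\Psi_w|\leq\tfrac12N|\chi-1|^2\leq2A^2/T_m\quad\text{on }G_n .\]
By Step 1, we may replace $\Phi_w$ by $\Psi_w$ in \eqref{approx} on the event $N>T_m$. By \eqref{tau}, the restriction $\Psi_w|_{G_n}$ has the form treated in Lemma \ref{poisson}. On the complementary event, $\Phi_w|_{G_n}\in\cP_n$ in type $A$, and in type $BC$ that event has probability tending to $0$. Coefficients on $G_n$ are continuous under uniform convergence. So the coefficient of $\varphi_{\mu_n}$ in $\varphi|_{G_n}$ is at most $1-\delta/7$. As $\delta$ does not depend on $n$, this contradicts \eqref{pure}.
\smallskip

\emph{Step 3. Conclusion.}
By Lemma \ref{bounded} we may assume that $|\mu_n|=k\geq1$ for all $n$. That lemma also shows that $\varphi|_{G_n}$ is a uniform limit of convex combinations of functions $\eta^l\overline\eta^{\,k-l}$ with $\eta\in\cP_n$. By \eqref{pure} we can choose $\eta_n$ and $l_n$ so that the coefficient of $\varphi_{\mu_n}$ in $\eta_n^{l_n}\overline\eta_n^{\,k-l_n}$ tends to $1$.

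Let $\nu_1,\dots,\nu_k$ be independent with law $\widehat\eta_n$. Form the product of the $\varphi_{\nu_i}$, conjugating the last $k-l_n$ factors. Its coefficient at $\mu_n$ tends to $1$ in probability. Whenever that coefficient is at least $\frac12$, Lemma \ref{moments}(2) and Chebyshev's inequality give
\[\Bigl|\Omega(\mu_n)-\sum\Omega(\nu_i)\Bigr|\leq2(\dim M_n)^{-1/2}\sum\Omega(\nu_i).\]
By \eqref{size}, for large $n$ this forces the $|\nu_i|$ to be integers with sum $k$. They are independent and identically distributed, so $\PP(\nu_1=0)^k\to0$. It follows that all $|\nu_i|=1$ with probability tending to $1$.

Thus, along a subsequence, there are fixed $l,l'$ with $l+l'=k$ such that the coefficient of $\varphi_{\mu_n}$ in $\tau^l\overline\tau^{\,l'}$ tends to $1$. In type $BC$, where $\tau$ is real, we take $l'=0$. Comparing top weights and using \eqref{crow}, the coefficient of $\nu=lf_1-l'f_r$ in that product is
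\[\frac{c_{f_1}^{\,k}}{c_\nu}\longrightarrow\frac{\kappa^l}{(\kappa)_l}\cdot\frac{\kappa^{l'}}{(\kappa)_{l'}}>0 .\]
So $\mu_n=\nu$ for large $n$, and the limit equals $1$. That forces $l,l'\leq1$. Hence $\mu_n$ is basic, a contradiction.
\end{proof}

The last lemma shows that $1-\omega_n$ and $\delta_n$ are comparable for basic weights. With Propositions \ref{crit} and \ref{basic} it settles case (4), and completes the proof of Theorem \ref{main}.

\begin{lemma}
Let $r$ be large, let $\mu$ be basic, and let $\psi\in\cP$. The total variation distance $\delta$ between $\PP_\psi$ and $\PP_\mu$ satisfies $\delta\leq1-\widehat\psi(\mu)\leq C\delta$.
\end{lemma}

\begin{proof}
The first inequality is clear. Let $S=W\mu\cup\{0\}$, so that $\PP_\mu(S)=1$. We claim that $\PP_\nu(S)\leq1-c$ for $\nu\neq0,\mu$ when $r$ is large.

If not, there is a sequence in one row, with $r\to\infty$, along which $\PP_\nu(S)\to1$. Since $N\leq|\mu|$ on $S$, Lemma \ref{bounded} applies, and we may assume $|\nu|=k\geq1$. In type $BC$, the binomial law with $\varpi\geq\frac12$ is then carried by $\{0,1\}$, so $k=1$ and $\nu=\mu$. In type $A$, $N=k$ with probability tending to $1$. So $k=|\mu|$ and $\nu\in\mu+\Z R$, which again gives $\nu=\mu$. This proves the claim.

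Put $\varepsilon=1-\widehat\psi(\mu)-\widehat\psi(0)$. The claim gives $c\varepsilon\leq\delta$. Since $\PP_\mu(W\mu)\geq\frac12$,
\[\delta\geq\PP_\mu(W\mu)-\PP_\psi(W\mu)\geq\tfrac12(1-\widehat\psi(\mu))-\varepsilon .\qedhere\]
\end{proof}

\section{Spherical Functions on $G_\infty$ and Examples}\label{sec8}

\noindent
In all four cases, \eqref{pure} gives $|\varphi-\varphi_{\mu_n}|\leq2\varepsilon_n$ on $G_n$. Hence $\varphi$ satisfies Olshanskii's functional equation
\[\varphi(x)\varphi(y)=\lim_n\int_{K_n}\varphi(xky)\,dk .\]
In cases (2) and (3) it is the function of Lemma \ref{cos}. On a grassmannian this is the $2j$-th power of the product of the cosines of the principal angles.
\medskip

Case (2) can be seen directly. For real grassmannians take $V_n=\bigwedge^{p_n}\C^{p_n+q_n}$, with the maps given by exterior multiplication by the new basis vectors of the base plane. For $M_n=\Spin(2n+1)$ take the even Clifford algebras, with their natural inclusions and $e=1$. These highest weights are among those considered in \cite{DOW}. When the rank increases, $V_n$ occurs more than once in $V_{n+1}$, and the embedding that preserves the fixed vector is not the highest weight embedding.

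In case (3) with $p_n=n$, the condition holds for $q_n=n^2$ and fails for $q_n=\lceil n\log n\rceil$. So $p_n/q_n\to0$ is not sufficient. The answer depends on the direct system and not only on the pair $(G_\infty,K_\infty)$.

For case (4) let $M_n=\SU(r_n)/\SO(r_n)$. Embed $G_n$ by means of $l_n\geq2$ copies of $\C^{r_n}$ and any further representation $U_n$, written in an orthonormal basis in which it commutes with complex conjugation. Here $\tau$ is the normalized trace of $gg^{T}$, and for $\mu_n=f_1$ we have $1-\omega_n\leq\dim U_n/r_{n+1}$. So there is a nontrivial spherical limit whenever $\sum\dim U_n/r_{n+1}<\infty$, whether or not the embeddings are diagonal.
\medskip

The dichotomy of \cite{DOW} does survive for limits along a highest weight vector, and it needs no hypothesis on the system. Suppose that the nontrivial spherical representations $V_n$ share a highest weight unit vector $u$. Then $|\langle u,e_n\rangle|^2=c_{\mu_n}$ and $|\langle e_n,e_{n+1}\rangle|^2=c_{\mu_{n+1}}/c_{\mu_n}$. So, as in \cite{DOW}, the limit is spherical exactly when $\lim c_{\mu_n}>0$. This holds in bounded rank by Section \ref{sec5}. It fails in unbounded rank, because $W$--invariance of $\PP_\mu$ gives
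\[c_\mu\leq\frac1{|W\mu|}\leq\frac1{1+\operatorname{rank}M}.\]

We have assumed throughout that the $M_n$ are irreducible. Proposition \ref{crit} does not use that assumption, but we have not determined the realizable sequences for systems of reducible spaces.

\end{document}
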